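\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\zz}{\mathsf z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wid}{width}

\title[Generic Points on Non-Abelian Covers]{Generic Points for the Horocycle Flow on Non-Abelian Covers of Compact Hyperbolic Surfaces}
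\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sarig and Schapira described the generic points of the horocycle flow on $\Z^d$--covers of compact hyperbolic surfaces by means of asymptotic cycles. We extend their theorem to torsion free nilpotent deck groups with cyclic commutator subgroup, and show that it can fail when the commutator subgroup is $\Z^2$. For the volume measure we treat all Liouville regular covers: the generic vectors are exactly those whose geodesics escape sublinearly if and only if every positive harmonic function is constant. It follows that a criterion proposed by Sarig and Schapira is correct for all covers of polynomial growth, and incorrect for all Liouville covers of exponential growth.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Generic Points}
Let $M$ be a connected orientable hyperbolic surface, and let $g^s$ and $h^t$ be the geodesic flow and the stable horocycle flow on $T^1M$, so that $g^sh^t=h^{te^{-s}}g^s$. By an \emph{ergodic measure} we mean a non-zero ergodic $h$--invariant Radon measure. A vector $\om$ is \emph{generic} for such a measure $m$ if
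\begin{equation}\label{generic}
\frac{\int_0^Tf_1(h^t\om)dt}{\int_0^Tf_2(h^t\om)dt}\xrightarrow[T\to\infty]{}\frac{\int f_1dm}{\int f_2dm}
\end{equation}
whenever $f_1,f_2\in C_c(T^1M)$ and $\int f_2dm\neq0$.

For geometrically finite surfaces, such limits were determined by Furstenberg \cite{F}, Dani \& Smillie \cite{DaS}, Burger \cite{Bu} and Schapira \cite{Sc}. In infinite genus, the only characterization of generic points known to us is that of Sarig \& Schapira \cite{SS}, for $\Z^d$--covers of compact surfaces. The later work closest to it also concerns abelian covers. Castorrini \& Ravotti \cite{CR} found asymptotics of horocycle integrals in variable curvature, and Dolgopyat \& Sarig \cite{DoS} studied the generic points of linear flows on the infinite staircase. Our subject is the non-abelian case.

\subsection*{Regular Covers}
From now on $M$ is a regular cover of a compact orientable hyperbolic surface $M_0$, with deck group $G$. Fix $o\in M$ and let $D:=\diam M_0$. For $\om\in T^1M$, choose $\xi_s=\xi_s(\om)\in G$ such that $g^s\om$ is based within distance $D$ of $\xi_so$. We call $\om$ \emph{sublinear} if $d(o,\xi_so)/s\to0$ as $s\to\infty$.

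Let $V:=(G/[G,G])\otimes\R$, and let $\bar\xi\in V$ be the image of $\xi\in G$. The homomorphisms $G\to\R$ form the dual space $V^*$. The \emph{asymptotic cycle} of $\om$ is $\Xi(\om):=\lim_{s\to\infty}\bar\xi_s/s$, when the limit exists. The closed convex hull of all asymptotic cycles is denoted by $\fC$.

Ledrappier \& Sarig \cite{LS}, following \cite{BL2}, \cite{Ba} and \cite{Sa}, put the ergodic measures in bijection with the minimal positive eigenfunctions of the Laplacian of $M$. If $G$ is nilpotent, then up to scaling there is one ergodic measure $m_\vf$ for each $\vf\in V^*$, and there are no others. It satisfies $m_\vf(aE)=e^{\vf(a)}m_\vf(E)$ for $a\in G$, and $m_0$ is the volume. The asymptotic cycle has an $m_\vf$--almost sure value $\Xi_\vf$, and $\vf\mapsto\Xi_\vf$ is a bijection from $V^*$ onto $\inte\fC$ \cite{BL1}, \cite{BL2}.

\subsection*{Main Results}
The theorem of \cite{SS} is the case $[G,G]=\{1\}$ of the following statement, which also applies to the discrete Heisenberg groups.

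\begin{thm}\label{heis}
Suppose $G$ is an infinite torsion free nilpotent group, and $[G,G]$ is cyclic. Then $\om$ is generic for $m_\vf$ iff $\Xi(\om)=\Xi_\vf$. Hence $\om$ is generic for some ergodic measure iff $\Xi(\om)$ exists and lies in $\inte\fC$.
\end{thm}

The bound on the rank of $[G,G]$ is sharp.

\begin{thm}\label{engel}
Every $M_0$ has a regular cover with $G$ torsion free nilpotent and $[G,G]\cong\Z^2$, on which some vector with $\Xi(\om)\in\inte\fC$ is not generic for any ergodic measure.
\end{thm}

For the volume measure we need no algebraic assumption on $G$. The volume is ergodic precisely when $M$ is \emph{Liouville}, i.e.\ has no non-constant bounded harmonic functions \cite{K2}.

\begin{thm}\label{vol}
Let $M$ be a Liouville regular cover of a compact hyperbolic surface.
\begin{enumerate}
\item If every positive harmonic function on $M$ is constant, then a vector is generic for the volume iff it is sublinear.
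\item Otherwise, some sublinear vector is not generic for the volume.
\end{enumerate}
\end{thm}

Sarig \& Schapira asked \cite[\S5]{SS} whether, on other Liouville surfaces and possibly on all of them, genericity for the volume is equivalent to the condition
\begin{equation}\label{crit}
\lim_{s\to\infty}\tfrac1s\ln F(g^s\om)=0\quad\text{for every minimal positive eigenfunction }F.
\end{equation}

\begin{cor}\label{question}
If $G$ has polynomial growth, then \eqref{crit} is equivalent to genericity for the volume. If $G$ is nilpotent, both are equivalent to $\Xi(\om)=0$. If $M$ is Liouville and $G$ has exponential growth, then \eqref{crit} does not imply genericity for the volume.
\end{cor}

Polycyclic covers are Liouville \cite{K1}. So any cover with $G=\Z^2\rtimes_A\Z$ and $A$ hyperbolic gives a negative answer to the general question.

\subsection*{The Proof}
We use neither Fourier analysis nor symbolic dynamics. The time a horocycle spends in a compact set is comparable to the number of geodesic arcs of a given length between two points of $M$. The ergodic measures scale exponentially under the geodesic flow, and on nilpotent covers also under $G$. So estimates which lose a constant, or even a polynomial factor, are enough to identify them.

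We get such estimates by deleting a block from a long arc. For sufficiency this is done as in Kesten's pattern and ratio theorems for self-avoiding walks \cite{Ke}; see \cite{DSh} and \cite{GT} for ratio limit theorems on amenable groups and for group extensions. For necessity, we adapt the idea of \cite{SS} that genericity controls all the blocks of a typical arc, and not just the first one.

When $G$ is not abelian, moving a block changes the endpoint by a large commutator. In Theorem \ref{vol} we avoid this by only transferring \emph{length} along the arc. In Theorem \ref{heis} we cancel the commutator at bounded cost (Lemma \ref{central}), and then prove a rigidity property of a variational problem. Theorem \ref{engel} exploits the classical rigid curves of the Engel group, cf.\ \cite{BH}.

\subsection*{Notational Convention}
The letters $C,C_0,C_1,C_*$, and the constants implicit in $O(1)$ and $\asymp$, depend only on the cover and on the measure under discussion, unless we say otherwise. The value of $C$ may change at each occurrence.

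\section{Preparations: Counting Geodesic Arcs}

\subsection*{Generalities}
Write $M_0=\Ga_0\backslash\HH$ and $M=\Ga\backslash\HH$, where $\Ga$ is the kernel of $\rho:\Ga_0\to G$. In all our theorems $\Ga\ne\{1\}$, so the limit set of $\Ga$ is $\partial\HH$. Lift $o$ to $\HH$. For $\ga\in\Ga_0$ and $\xi\in G$ put $|\ga|:=d_\HH(o,\ga o)$, $|\xi|:=d_M(o,\xi o)$, $\bar\ga:=\overline{\rho(\ga)}$, and
$$
\cN(\xi,s):=\{\ga\in\Ga_0:\rho(\ga)=\xi,\ |\ga|\le s\},\qquad N(\xi,s):=\#\cN(\xi,s).
$$
By the triangle inequality,
\begin{equation}\label{tri}
N(a\xi b,s)\le N(\xi,s+|a|+|b|)\qquad(a,b\in G).
\end{equation}

Choose $\ga(t)\in\Ga_0$ such that $\ga(t)o$ is within $D$ of the point at time $t$ on the segment $[o,\ga o]$, with $\ga(0)=1$ and $\ga(t)=\ga$ for $t\ge|\ga|$. The elements $\ga(t,L):=\ga(t)^{-1}\ga(t+L)$ are the \emph{blocks} of $\ga$. If $|\ga|\le s$ and $t+L\le s$, then
\begin{equation}\label{cut}
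\begin{gathered}
\ga=\ga(t)\,\ga(t,L)\,\ga',\quad\text{where}\\
|\ga(t)|\le t+D,\quad|\ga(t,L)|\le L+2D,\quad|\ga'|\le s-t-L+D.
\end{gathered}
\end{equation}
Cutting into blocks shows that if $L\ge4D$, then every $\xi\in G$ is a product of at most $2|\xi|/L+1$ elements of length at most $L$.

\subsection*{Bridges}
Given $v\in T^1\HH$, the \emph{$v$--coordinates} are the upper half plane coordinates in which $h^tv$ is the upward unit vector at $t+i$. In these coordinates let
$$
U_v:=\{x+iy:\tfrac14<x<\tfrac34,\ 0\le y<1\}.
$$
On $U_v\cap\HH$ we have $d(i,x+iy)=-\ln y+O(1)$. The next two lemmas are a version of the well known extension property, see e.g.\ \cite{Y}.

\begin{lem}\label{steer}
There is a finite set $\mathfrak B\subset\Ga$ such that for every $v$ based within $D$ of $o$ and every $p\in\HH$, some $b\in\mathfrak B$ satisfies $bp\in U_v$.
\end{lem}
\begin{proof}
Allow $p\in\HH\cup\partial\HH$. The orbit $\Ga p$ accumulates on all of $\partial\HH$, so $bp\in U_v$ for some $b\in\Ga$. This is an open condition on $(v,p)$, which ranges over a compact set.
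\end{proof}

\begin{lem}\label{glue}
\begin{enumerate}
\item For $\ga_1,\ga_2\in\Ga_0$ there is $\ga_1*\ga_2\in\ga_1\mathfrak B\ga_2$ such that $[o,(\ga_1*\ga_2)o]$ passes within $C$ of $\ga_1o$. Thus $|\ga_1*\ga_2|=|\ga_1|+|\ga_2|+O(1)$. If $\ga_1*\ga_2$ is known, and $|\ga_1|$ is known up to $O(1)$, then there are $O(1)$ possibilities for $(\ga_1,\ga_2)$.
\item If $s\ge|\xi|$, then $\xi=\rho(\ga)$ for some $\ga$ with $|\ga|=s+O(1)$.
\item At least half of the elements of $\cN(\xi,s)$ have length greater than $s-C$.
\item $\sum_{\eta\in G}N(\eta,s)N(\eta^{-1}\xi,t)\le CN(\xi,s+t+C)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $v$ be based at $o$ and point to $\ga_1^{-1}o$. Choose $b\in\mathfrak B$ with $b\ga_2o\in U_v$. The segment from $\ga_1^{-1}o=ie^{|\ga_1|}$ to $b\ga_2o$ passes within $C$ of $o=i$. Put $\ga_1*\ga_2:=\ga_1b\ga_2$.

(2) Apply (1) to a shortest lift of $\xi$ and a suitable power of a fixed element of $\Ga\setminus\{1\}$.

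(3) Let $\Theta_t:=\{\theta\in\Ga:t\le|\theta|\le t+1\}$. The map $(\theta,\ga)\mapsto\theta*\ga$ shows that $\#\Theta_t\cdot N(\xi,s)\le CN(\xi,s+t+C)$, with $C$ independent of $t$. As $\Ga$ is non-elementary, we can fix $t$ with $\#\Theta_t\ge2C$. Then $2N(\xi,s)\le N(\xi,s+t+C)$ for all $s$.

(4) By (3), we lose at most a factor $2$ by only counting pairs $(\ga_1,\ga_2)$ with $|\ga_1|>s-C$. Now use (1).
\end{proof}

\subsection*{Horocycles and Geodesic Arcs}
Let $K_r\subset T^1M$ be the compact set of vectors based within $r$ of $o$.

\begin{lem}\label{occ}
There is a set $K=K_{r_0}$ with the following property. Suppose $g^s\om$ is based within $D$ of $\xi o$, $1_{[0,1]}\le\chi\le1_{[-1,2]}$, and $\mu=\int\chi(te^{-s})\delta_{h^t\om}\,dt$. Then for all $a\in G$, $\tau\ge-s$ and $r>0$,
\begin{align*}
e^\tau\mu(ag^\tau K)&\ge C^{-1}N(a^{-1}\xi,s+\tau),\\
e^\tau\mu(ag^\tau K_r)&\le C(r)N(a^{-1}\xi,s+\tau+r+C).
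\end{align*}
\end{lem}
\begin{proof}
Replacing $(\om,s)$ by $(a^{-1}g^{-\tau}\om,s+\tau)$ reduces us to $a=1$, $\tau=0$, $s\ge0$. Let $v$ be a lift of $\xi^{-1}g^s\om$ based within $D$ of $o$. In $v$--coordinates, $h^t\om\in K_r$ iff $e^{-s}(t+i)$ is within $r$ of
$$
Z:=\{\ga^{-1}o:\rho(\ga)=\xi\}.
$$
For $|t|\le2e^s$ this can only involve $|\ga|\le s+r+D+2$, and each $\ga$ contributes time at most $C(r)$. This is the upper bound.

Now let $\ga\in\cN(\xi,s)$ with $|\ga|>s-C$, and choose $b\in\mathfrak B$ with $b\ga^{-1}o=x+iy\in U_v$. This point belongs to $Z$, and $\ln y=-s+O(1)$. If $r_0$ is large, the point is within $r_0$ of $e^{-s}(t+i)$ whenever $|t-xe^s|\le\frac14$, and these $t$ lie in $[0,e^s]$. Each point of $Z$ arises at most $\#\mathfrak B$ times, and balls of radius $r_0$ contain $O(1)$ points of $Z$. The lower bound follows from Lemma \ref{glue}(3).
\end{proof}

\subsection*{Invariant Measures}
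We use the classification of \cite{LS} in the following form. Each ergodic measure $m$ has an \emph{exponent} $\alpha=\alpha(m)$ such that
$$
m(g^\tau E)=e^{(\alpha-1)\tau}m(E).
$$
The projection of $m$ to $M$ has a positive density $F_m$ with $\Delta F_m=\alpha(\alpha-1)F_m$, and $m\mapsto F_m$ is a bijection onto the minimal positive eigenfunctions. The measure $m$ is built from an $\alpha$--conformal measure for $\Ga$, so $\alpha$ is at least the critical exponent of $\Ga$ \cite{Su}.

We normalize all ergodic measures by $m(K)=1$. Any invariant Radon measure is an integral of these, and therefore gives measure zero to the boundaries of the sets $ag^\tau K$. If all positive harmonic functions are constant, then the volume is the only ergodic measure of exponent $1$.

Put $\mu_{\om,s}:=\int_0^{e^s}\delta_{h^t\om}\,dt$.

\begin{lem}\label{ratio}
Suppose $\om$ is generic for an ergodic measure $m$ of exponent $\alpha$. For all $a\in G$ and $\tau\in\R$, and all large enough $s$, we have $N(\xi_s,s)>0$ and
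$$
N(a^{-1}\xi_s,s+\tau)\asymp e^{\alpha\tau}m(aK)N(\xi_s,s).
$$
The implied constants do not depend on $\om$, $a$ or $\tau$.
\end{lem}
\begin{proof}
By genericity, $e^\tau\mu_{\om,s}(ag^\tau K)/\mu_{\om,s}(K)\to e^{\alpha\tau}m(aK)$. Lemma \ref{occ}, used with $\tau$ and with $\tau-C$, gives $N(a^{-1}\xi_s,s+\tau)\asymp e^{\alpha\tau}m(aK)\mu_{\om,s}(K)$. Divide by the case $a=1$, $\tau=0$.
\end{proof}

\subsection*{Weighted Counts}
We recall some thermodynamic formalism, see \cite{BL1}, \cite{BL2}, \cite{PPS}. For $\vf\in V^*$, write $\vf(\ga):=\vf(\bar\ga)$, let $P(\vf)$ be the critical value of $\alpha$ for the series $\sum_{\Ga_0}e^{\vf(\ga)-\alpha|\ga|}$, and put
$$
W_\vf(\ga):=e^{\vf(\ga)-P(\vf)|\ga|},\qquad H(v):=\inf_{\psi\in V^*}[P(\psi)-\psi(v)].
$$
The function $P$ is smooth, even and proper, with positive definite Hessian and $P(0)=1$. Its gradient is the diffeomorphism $\vf\mapsto\Xi_\vf$ onto $\inte\fC$. For nilpotent $G$, the exponent of $m_\vf$ is $P(\vf)$. The function $H\le1$ is concave and upper semicontinuous, and equals $-\infty$ outside $\fC$. On $\inte\fC$ it is smooth and positive, with $H(\Xi_\vf)=P(\vf)-\vf(\Xi_\vf)$ and $\nabla H(\Xi_\vf)=-\vf$.

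Identify $\partial\HH$ with the circle of directions at $o$. It carries a probability measure $\nu_\vf$ with $d(\nu_\vf\circ\ga)/d\nu_\vf=e^{\vf(\ga)}|\ga'|^{P(\vf)}$ for $\ga\in\Ga_0$, and $\nu_0$ is Lebesgue measure. The \emph{shadow lemma} says that $\nu_\vf(J)\asymp W_\vf(\ga)$ if $J$ is an arc of length $\asymp e^{-|\ga|}$ and some ray from $o$ into $J$ passes within $O(1)$ of $\ga o$. Consequently
\begin{equation}\label{sum}
\sum_{|\ga|\le s}e^{\vf(\ga)}\asymp e^{P(\vf)s}\qquad(s\ge0).
\end{equation}
The constants are locally uniform in $\vf$, because the images of any arc of a given length under a fixed finite subset of $\Ga_0$ cover the circle. Applying \eqref{sum} to homomorphisms near $\vf$, we see by Chernoff's bound that the terms with $\|\bar\ga-s\Xi_\vf\|>\e s$ make up an exponentially small fraction of the sum. So, locally uniformly in $\vf$,
\begin{equation}\label{lln}
\sum_{|w|\le L+2D}\|\bar w-L\Xi_\vf\|\,e^{\vf(w)-P(\vf)L}=o(L)\qquad(L\to\infty).
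\end{equation}

\begin{lem}\label{liou}
If $M$ is Liouville, then $\sum_{|w|\le L}|\rho(w)|=o(Le^L)$ and $N(1,s)=e^{s-o(s)}$. In particular, all exponents are at least $1$.
\end{lem}
\begin{proof}
Brownian motion on a Liouville regular cover of a compact manifold has zero speed \cite{KL}. Brownian motion on $\HH$ stays at sublinear distance from a geodesic ray with uniformly distributed direction. So almost every vector based at $o$ is sublinear. The first claim follows by bounded convergence and the shadow lemma for $\nu_0$.

Hence for $\e>0$ and large $L$, at least $e^L/C$ elements $w$ with $|w|\le L$ have $|\rho(w)|\le\e L$. There are at most $Ce^{\e L}$ such values of $\rho(w)$, so \eqref{tri} gives $N(1,(1+\e)L)\ge e^{(1-\e)L}/C$. The upper bound is \eqref{sum}.
\end{proof}

\subsection*{Nilpotent Covers on a Large Scale}
The groups in Theorems \ref{heis} and \ref{engel} are lattices in Carnot groups $\cG$ with first layer $V$. In this subsection $G$ is any such lattice. It has polynomial growth, and $|\xi|$ is comparable to the Carnot--Carath\'eodory norm of $\xi$. Write $p/s$ for the image of $p\in\cG$ under the dilation of ratio $1/s$.

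A \emph{path} is a Lipschitz map $c:[0,t]\to V$ with $c(0)=0$. It is the projection of a unique curve in $\cG$ which starts at the identity and is Lipschitz for the Carnot--Carath\'eodory metric, namely its horizontal lift (see \cite{Pa}). Let $\End(c)$ be the endpoint of the lift. The Arzel\`a--Ascoli theorem gives the following continuity property. Suppose $s_n\to\infty$, and $\eta_n:[0,ts_n]\to G$ satisfy $|\eta_n(0)|=o(s_n)$ and $|\eta_n(u)^{-1}\eta_n(u')|\le C|u-u'|+o(s_n)$. Then
\begin{equation}\label{cont}
\overline{\eta_n(s_n\,\cdot\,)}/s_n\to c\quad\Longrightarrow\quad\eta_n(ts_n)/s_n\to\End(c).
\end{equation}

Fix a smooth map $\mathsf A:\HH\to V$ with $\mathsf A(o)=0$ and $\mathsf A(\ga p)=\mathsf A(p)+\bar\ga$. Let $c_\ga(u)$ be its value at time $\min(u,|\ga|)$ on $[o,\ga o]$, and let $c_\ga^s(\tau):=c_\ga(s\tau)/s$. These paths are uniformly Lipschitz. Put $\cH(c):=\int_0^tH(\dot c)$. Call $c$ \emph{slow} if $\dot c$ lies almost everywhere in a compact subset of $\inte\fC$. We need the following large deviation estimates of Mogulskii type.

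\begin{lem}\label{ld}
Let $c:[0,t]\to V$ be a path.
\begin{enumerate}
\item If $h>\cH(c)$, then $c$ has a neighborhood $\mathcal U$ in the uniform topology such that $\#\{\ga:|\ga|\le ts,\ c^s_\ga\in\mathcal U\}\le e^{hs}$ for all large $s$.
\item If $c$ is slow, $s_n\to\infty$ and $\eta_n/s_n\to\End(c)$ with $\eta_n\in G$, then $\liminf\frac1{s_n}\ln N(\eta_n,ts_n)\ge\cH(c)$.
\end{enumerate}
\end{lem}
\begin{proof}
Divide $[0,t]$ into $k$ equal intervals, and let $v_1,\dots,v_k$ be the average velocities of $c$ on them.

(1) By upper semicontinuity and Fatou's lemma, $\frac tk\sum H(v_j)<h$ for some $k$. Choose $\psi_j$ with $\frac tk\sum[P(\psi_j)-\psi_j(v_j)]<h$. If $c^s_\ga$ is close enough to $c$ and $s$ is large, then the $k$ consecutive blocks $w_j$ of $\ga$ with $L=ts/k$ satisfy $\psi_j(w_j)\ge L(\psi_j(v_j)-\e)$. By \eqref{sum} there are at most $O(e^{L(P(\psi_j)-\psi_j(v_j)+\e)})$ choices for $w_j$. Multiply these bounds and take $\e$ small.

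(2) Take $t'<t$ so close to $t$ that $c$ remains slow when it is linearly reparametrized by $[0,t']$. Call the new path $c'$, and define the $v_j$ using $c'$. They lie in $\inte\fC$, and $\frac{t'}k\sum H(v_j)\ge\cH(c')$ by concavity. Let $L=t's_n/k$. By \eqref{sum} and \eqref{lln}, at least $e^{LH(v_j)-o(L)}$ elements $w_j$ satisfy $|w_j|\le L$ and $\bar w_j=Lv_j+o(L)$.

The map $(w_j)\mapsto\ga:=(\cdots(w_1*w_2)*\cdots)*w_k$ has multiplicity at most $(Cs_n)^k$, and $|\ga|\le t's_n+Ck$. By \eqref{cont}, if $k$ is fixed and large, then $|\rho(\ga)^{-1}\eta_n|\le(t-t')s_n/2$ for all these $\ga$ and all large $n$. There are only polynomially many values of $\rho(\ga)$. So \eqref{tri} gives $N(\eta_n,ts_n)\ge e^{s_n\cH(c')-o(s_n)}$. Now let $t'\to t$.
\end{proof}

Applying (2) to a straight path on $[0,\kappa]$, we find for each $v\in\inte\fC$ some $\kappa<1$ such that
\begin{equation}\label{slack}
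\eta_n/s_n\to\exp(v)\quad\Longrightarrow\quad|\eta_n|\le\kappa s_n\text{ for all large }n.
\end{equation}

\subsection*{Deleting a Block}
Suppose $G$ is as in Theorem \ref{heis} and is not abelian. Its Malcev completion is $\cG=V\times\R$, with
$$
(x,z)(x',z')=\bigl(x+x',z+z'+\tfrac12\beta(x,x')\bigr),\qquad\End(c)=\Bigl(c(t),\tfrac12\int_0^t\beta(c,\dot c)\Bigr),
$$
where $\beta$ is an alternating form. We normalize so that $\zz=(0,1)$ generates $[G,G]$. Then $\xi\eta=\eta\xi\zz^{\beta(\bar\xi,\bar\eta)}$. Let $R:=\{x:\beta(x,\cdot)=0\}$. The center of $G$ is a lattice in $R\times\R$. If $G$ is abelian, we put $\beta=0$ and $R=V$, and the coordinate $z$ is always zero. Define
$$
\wid(\ga):=\max_u\dist(c_\ga(u),R).
$$

\begin{lem}\label{central}
Let $G$ be as in Theorem \ref{heis}, and non-abelian. For each $j\in\Z$, at most $CN(\xi\zz^j,s+C)$ elements of $\cN(\xi,s)$ have width at least $C|j|$.
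\end{lem}
\begin{proof}
Assume $j\ne0$, and let $\sigma$ be its sign. Fix a finite symmetric generating set of $G$. If $\wid(\ga)\ge C|j|$, then for some generator $b$ the function $\ell:=\beta(\cdot,\bar b)$ reaches the value $|j|$ along $c_\ga$. We count the elements $\ga$ for each $b$ separately.

Let $u$ be the first time at which $\ell(c_\ga(u))=|j|$, and write $\ga=\ga_1\ga_2$ with $\ga_1=\ga(u)$. Then $j':=j-\sigma\ell(\bar\ga_1)$ is bounded. Fix $\theta_1\in\Ga_0$ with $\Lambda:=\ell(\bar\theta_1)$ large. Choose $\theta_2$, from a fixed finite set, with $\rho(\theta_1\theta_2)=b^\sigma\zz^{j'}$. Put
$$
\hat\ga:=(\ga_1*\theta_1)*(\theta_2\ga_2).
$$
Then $\rho(\hat\ga)=\rho(\ga_1)b^\sigma\zz^{j'}\rho(\ga_2)=b^\sigma\xi\zz^j$.

The role of $\theta_1$ is to mark the place of the insertion. By Lemma \ref{glue}(1) and the convexity of the distance function, $[o,\hat\ga o]$ stays within $C$ of $[o,\ga o]$ until time $u$, and passes within $C$ of $(\ga_1*\theta_1)o$ by time $u+|\theta_1|+C$. Here $C$ does not depend on $\theta_1$. So $\ell\circ c_{\hat\ga}\le|j|+C$ on $[0,u]$, while $\ell\circ c_{\hat\ga}$ reaches $|j|+\Lambda-C$ by time $u+|\theta_1|+C$.

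Fix $\theta_1$ with $\Lambda>2C$. The first time at which $\ell\circ c_{\hat\ga}=|j|+\Lambda/2$ is then $u+O(1)$. Thus $\hat\ga$ determines $\ga_1$, and hence $\ga$, up to $O(1)$ choices. Since $|\hat\ga|\le s+C$, there are at most $CN(b^\sigma\xi\zz^j,s+C)$ elements $\ga$. Now use \eqref{tri}.
\end{proof}

\begin{lem}\label{delete}
Fix $w\in\Ga_0$, $a=\rho(w)$, $\xi\in G$ and $t_1,t_2\ge0$. Consider the elements $\ga=\ga_1w\ga_2$ with $\rho(\ga)=\xi$, $|\ga_1|\le t_1$ and $|\ga_2|\le t_2$.
\begin{enumerate}
\item If $a$ is central in $G$, there are at most $CN(a^{-1}\xi,t_1+t_2+C)$ of them.
\item If $G$ is as in Theorem \ref{heis} and $a$ is arbitrary, the same bound holds for those with $\wid(\ga)\ge C(1+|w|)(1+t_1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is Lemma \ref{glue}(4). For (2) we may assume that $G$ is not abelian. Fix $\eta=\rho(\ga_1)$. Then $\rho(\ga_2)\zz^j=\eta^{-1}a^{-1}\xi$, where $j=\beta(\bar\eta,\bar a)=O(t_1|w|)$. By convexity, $\wid(\ga_2)\ge\wid(\ga)-O(t_1+|w|)$. So Lemma \ref{central} applies to $\ga_2$, and leaves at most $CN(\eta^{-1}a^{-1}\xi,t_2+C)$ choices for it. Multiply by $N(\eta,t_1)$ and use Lemma \ref{glue}(4).
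\end{proof}

\section{Proof that the Conditions for Genericity are Sufficient}
The `if' parts of Theorems \ref{heis} and \ref{vol}(1) follow from \eqref{cont} and the next statement, which concerns a single sequence of times.

\begin{prop}\label{suff}
Let $\om\in T^1M$, $s_n\to\infty$ and $\eta_n:=\xi_{s_n}(\om)$. Assume one of the following:
\begin{enumerate}
\item[(i)] all positive harmonic functions on $M$ are constant, $\vf=0$, and $|\eta_n|=o(s_n)$;
\item[(ii)] $G$ is as in Theorem \ref{heis}, and $\eta_n/s_n\to(\Xi_\vf,0)$.
\end{enumerate}
Then \eqref{generic} holds along $T=e^{s_n}$, with $m$ the volume in case (i) and $m=m_\vf$ in case (ii).
\end{prop}

In this section $P=P(\vf)$ and $W=W_\vf$. Say that $\ga$ \emph{contains $w$ at time $t$} if
$$
\ga=\ga_1w\ga_2,\qquad|\ga_1|\le t+C_0,\quad|\ga_2|\le|\ga|-t-|w|+C_0.
$$

\begin{lem}\label{pattern}
There are $C_0,C$ such that for every $w\in\Ga_0$ and $0<\delta<\frac12$ the following holds. Call $\ga$ \emph{poor} if it contains $w$ at fewer than $\delta sW(w)/(C(1+|w|))$ integer times in $[0,\delta s]$. Then the sum of $W(\ga)$ over the poor $\ga$ with $s/2\le|\ga|\le s$ tends to zero exponentially fast as $s\to\infty$.
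\end{lem}
\begin{proof}
Let $q:=\lceil(1+|w|)/\ln2\rceil$ and $t_j:=jq\ln2$. Take nested partitions of $\partial\HH$ into $2^{jq}$ equal arcs, $j\ge0$. In each arc $J$ of generation $j$ we mark an arc $J'$ of generation $j+1$, as follows.

Let $v$ be the vector which is based at time $t_j$ on the ray from $o$ to the midpoint of $J$, and which points backwards along the ray. In $v$--coordinates $o=ie^{t_j}$ and $J\supset[-1,1]$. Choose $\ga_0$ with $d(\ga_0o,i)\le D$. Lemma \ref{steer}, applied to $\ga_0^{-1}v$ and $wo$, gives $\ga_1\in\ga_0\mathfrak B$ with $\ga_1wo=x+iy\in U_v$. Here $y\asymp e^{-|w|}$. Let $J'$ be the arc of generation $j+1$ which contains $x$. Every ray from $o$ into $J'$ is within $C$ of $\ga_1o$ at time $t_j$, and within $C$ of $\ga_1wo$ at time $t_j+|w|$. By the shadow lemma,
$$
\nu_\vf(J')\ge p\,\nu_\vf(J),\qquad p:=W(w)/C.
$$

Let $n$ be maximal with $t_n\le\delta s$. Under $\nu_\vf$, the number of marked arcs of generations $1,\dots,n$ which contain a given point stochastically dominates a binomial $(n,p)$ variable. So the set $X$ where this number is less than $np/2$ has measure at most $e^{-np/8}$.

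Let $J_\ga$ be the arc of length $e^{-|\ga|}$ centered at the direction of $\ga o$, where $s/2\le|\ga|\le s$. If $J_\ga$ meets a marked arc of generation $j+1\le n$, and $C_0$ is large, then $\ga$ contains $w$ at time $\lfloor t_j\rfloor$. These times are distinct. Hence, for a suitable $C$ and large $s$, $J_\ga\subset X$ for every poor $\ga$. Since $\nu_\vf(J_\ga)\asymp W(\ga)$ and each point lies in $O(s)$ of the arcs $J_\ga$, the lemma follows.
\end{proof}

\subsection*{Proof of Proposition \ref{suff}}
By Lemma \ref{liou} and \eqref{tri} in case (i), and by Lemma \ref{ld}(2) in case (ii),
\begin{equation}\label{many}
N(\eta_n,s_n)\ge e^{Ps_n-\vf(\eta_n)-o(s_n)}\xrightarrow[n\to\infty]{}\infty.
\end{equation}
Call $w\in\Ga_0$ \emph{removable} if $\rho(w)$ is central, or if we are in case (ii) and $\Xi_\vf\notin R$.

\medskip\noindent
{\em Step 1. There is $C_*$ such that, with $N_n:=N(\eta_n,s_n+C_*)$, every removable $w$ satisfies}
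\begin{equation}\label{upper}
\limsup_{n\to\infty}\frac{N(\rho(w)\eta_n,s_n+|w|)}{N_n}\le\frac{C(1+|w|)}{W(w)}.
\end{equation}

\noindent{\em Proof.}
Put $s=s_n+|w|$ and $\cN=\cN(\rho(w)\eta_n,s)$. We count the pairs $(\ga,t)$ such that $\ga\in\cN$ contains $w$ at the integer time $t\in[0,\delta s]$.

By \eqref{tri}, $\#\cN\ge N(\eta_n,s_n)$. At least half of the elements of $\cN$ have length greater than $s-C$. Their weights $W(\ga)$ are comparable to each other, and add up to at least $e^{-o(s)}$ by \eqref{many}. By Lemma \ref{pattern}, the proportion of poor ones tends to zero. So for large $n$ there are at least $\#\cN\cdot\delta sW(w)/(C(1+|w|))$ pairs.

On the other hand, Lemma \ref{delete} shows that each $t$ occurs in at most $CN_n$ pairs, for a suitable $C_*$. If $\rho(w)$ is not central, we use part (2) of that lemma. It applies when $\delta=\delta(w)$ is small, because $\wid(\ga)\ge s\dist(\Xi_\vf,R)-o(s)$ for all $\ga\in\cN$. The factor $\delta s$ cancels when we compare the two bounds, and we get \eqref{upper}.

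\medskip\noindent
{\em Step 2. Identification of the limit.}

\medskip\noindent
All $w\in\Ga$ are removable. So by \eqref{upper} and Lemma \ref{occ}, the measures $\mu_{\om,s_n}/N_n$ are bounded on compact sets. Let $m$ be a vague limit point. It is invariant because $N_n\to\infty$, and it is non-zero because $m(g^{C_*}K)\ge1/C$. It suffices to show that $m$ is a multiple of the measure in the statement.

Write $m=\int m'\,d\pi(m')$ with $m'$ ergodic. Apply the upper bound of Lemma \ref{occ} with $a=\rho(w)^{-1}$ and $\tau=|w|-C_1$, for a suitable $C_1$. Together with \eqref{upper} this gives, for all removable $w$,
\begin{equation}\label{laplace}
\int e^{\alpha(m')(|w|-C_1)}\,m'(\rho(w)^{-1}K)\,d\pi(m')\le C(1+|w|)e^{P|w|-\vf(w)}.
\end{equation}

In case (i), let $w\to\infty$ in $\Ga$. We find that $\alpha(m')\le1$ for $\pi$--a.e.\ $m'$. By Lemma \ref{liou}, $\alpha(m')=1$, so $m'$ is the volume.

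In case (ii), view $\pi$ as a measure on $V^*$. For $q\in\mathbb N$ choose $a_q\in G$ at bounded distance from $(q\Xi_\vf,0)$. If $\Xi_\vf\in R$, choose it in the center. By \eqref{slack} and Lemma \ref{glue}(2), for large $q$ we have $a_q=\rho(w_q)$ with $|w_q|=q+O(1)$. These $w_q$ are removable. By \eqref{laplace}, for every compact $Y\subset V^*$,
$$
\int_Ye^{q(P(\psi)-\psi(\Xi_\vf))}d\pi(\psi)\le C(Y)\,q\,e^{q(P(\vf)-\vf(\Xi_\vf))}.
$$
The function $\psi\mapsto P(\psi)-\psi(\Xi_\vf)$ attains its minimum only at $\vf$. Letting $q\to\infty$, we see that $\pi$ is concentrated at $\vf$.\hfill$\Box$

\section{Proof that the Conditions for Genericity are Necessary}
Here we complete the proofs of Theorems \ref{heis} and \ref{vol}(1).

\begin{prop}\label{nec}
\begin{enumerate}
\item If all positive harmonic functions on $M$ are constant, and $\om$ is generic for the volume, then $\om$ is sublinear.
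\item If $G$ is as in Theorem \ref{heis}, and $\om$ is generic for $m_\vf$, then $\Xi(\om)=\Xi_\vf$.
\end{enumerate}
\end{prop}

Let $\PP_s$ be the uniform probability measure on $\cN(\xi_s(\om),s)$, and let $\E_s$ denote its expectation. The next lemma says that the exponent is conserved along a random arc. It needs no assumption on $G$.

\begin{lem}[Key Lemma]\label{key}
Suppose $\om$ is generic for an ergodic measure of exponent $\alpha$. For every $L>0$ and $\Phi:\Ga_0\to[0,\infty)$,
$$
\limsup_{s\to\infty}\sup_{0\le t\le s-\sqrt s}\E_s\bigl[\Phi(\ga(t,L))\bigr]\le C\sup_{m'}\sum_{|w|\le L+2D}\Phi(w)e^{-\alpha L}m'(\rho(w)K).
$$
Here $m'$ ranges over the ergodic measures of exponent $\alpha$, and $C$ does not depend on $L$ or $\Phi$.
\end{lem}
\begin{proof}
Fix a Lipschitz function $\chi$ with $1_{[0,1]}\le\chi\le1_{[-1/2,3/2]}$. For $\xi\in G$ and $s\ge0$, let $\lambda_{\xi,s}$ be a measure of the kind considered in Lemma \ref{occ}, with this $\chi$. Define
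$$
\Lambda_{s,t}:=\frac1{N(\xi_s,s)}\sum_{\eta\in G}N(\eta,t+D)\,\lambda_{\eta^{-1}\xi_s,\,s-t+D}.
$$
Let $a=\rho(w)$ and $t+L\le s$. By \eqref{cut} and Lemma \ref{occ},
\begin{equation}\label{block}
\begin{split}
\PP_s[\ga(t,L)=w]&\le\frac1{N(\xi_s,s)}\sum_\eta N(\eta,t+D)N(a^{-1}\eta^{-1}\xi_s,s-t-L+D)\\
&\le Ce^{-L}\Lambda_{s,t}(ag^{-L}K).
\end{split}
\end{equation}

Take any sequence of pairs $(s,t)$ with $t\ge0$ and $s-t\to\infty$. By Lemmas \ref{occ}, \ref{glue}(4) and \ref{ratio}, for fixed $\tau\in\R$ and $r>0$ we eventually have
\begin{equation}\label{bound}
e^\tau\Lambda_{s,t}(g^\tau K_r)\le C(r)\frac{N(\xi_s,s+\tau+r+C)}{N(\xi_s,s)}\le C(r)e^{\alpha\tau}.
\end{equation}
So $\Lambda_{s,t}$ converges vaguely along a subsequence to some $\Lambda$. Since $\chi$ is Lipschitz, Lemma \ref{occ} gives, for fixed $f\in C_c(T^1M)$ and $u\in\R$, and large $s'$,
$$
|\lambda_{\xi,s'}(f\circ h^u)-\lambda_{\xi,s'}(f)|\le C(f,u)\,e^{-s'}N(\xi,s'+C(f)).
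$$
Summing as in \eqref{bound}, we get $|\Lambda_{s,t}(f\circ h^u)-\Lambda_{s,t}(f)|\le C(f,u)e^{-(s-t)}$. Thus $\Lambda$ is invariant.

By \eqref{bound}, $\Lambda(g^\tau K)\le Ce^{(\alpha-1)\tau}$ for all real $\tau$. Therefore $\Lambda=\int m'd\pi(m')$, where $\pi$ has mass at most $C$ and is carried by the measures of exponent $\alpha$. The right side of \eqref{block} tends to $Ce^{-\alpha L}\int m'(aK)d\pi(m')$. Multiply by $\Phi(w)$ and sum over the finitely many possible $w$.
\end{proof}

\subsection*{Proof of Proposition \ref{nec}(1)}
Take $\Phi(w)=|\rho(w)|$. The only $m'$ in the key lemma is the volume, so its right side is $o(L)$ by Lemma \ref{liou}. Every $\ga\in\cN(\xi_s,s)$ satisfies
$$
|\xi_s|\le\sum_{0\le jL\le s-\sqrt s}|\rho(\ga(jL,L))|+\sqrt s+D.
$$
Taking expectations, we get $\limsup|\xi_s|/s\le o(L)/L$. Let $L\to\infty$.\hfill$\Box$

\subsection*{Proof of Proposition \ref{nec}(2)}
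By \eqref{tri} and Lemma \ref{ratio}, for large $s$ the quantity $\ln N(\xi_s,s)$ changes by $O(1)$ when $s$ changes by at most $1$. So any sequence $s_n\to\infty$ has a subsequence along which, for all $t>0$,
$$
\xi_{ts_n}/s_n\to p(t)=(x(t),z(t)),\qquad\tfrac1{s_n}\ln N(\xi_{ts_n},ts_n)\to f(t).
$$
Here $x$ and $f$ are Lipschitz, and $\dot z=\frac12\beta(x,\dot x)$ by \eqref{cont}. We have to show that $x(1)=\Xi_\vf$. Put
\begin{gather*}
I(v):=P(\vf)-\vf(v)-H(v),\qquad\cI(c):=\int I(\dot c),\\
S(t):=tP(\vf)-\vf(x(t))-f(t).
\end{gather*}
Then $I\ge0$, with equality only at $\Xi_\vf$. By Lemma \ref{ld}(2),
\begin{equation}\label{min}
S(t)\le\cI(c)\quad\text{for every slow }c:[0,t]\to V\text{ with }\End(c)=p(t).
\end{equation}
Since $\om$ is generic for $m_\vf$, Proposition \ref{suff} shows that
\begin{equation}\label{straight}
s_j'\to\infty,\quad\xi_{s'_j}/s'_j\to(v,0),\quad v\in\inte\fC\quad\Longrightarrow\quad v=\Xi_\vf.
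\end{equation}
Let $\cK$ be the convex hull of $\{\Xi_\psi:P(\psi)=P(\vf)\}$. This is a compact subset of $\inte\fC$.

\medskip\noindent
{\em Step 1. For each $t>0$ there is a path $c:[0,t]\to V$ with $\End(c)=p(t)$, $\dot c\in\cK$ a.e., and $\cI(c)=S(t)$. Moreover, either $c$ lies in $R$, or $\liminf_{\delta\to0}\|c(\delta)/\delta-\Xi_\vf\|=0$.}

\medskip\noindent{\em Proof.}
Let $\mathbb Q$ be a weak limit point of the laws of $c^{s_n}_\ga|_{[0,t]}$ under $\PP_{ts_n}$. We show that $\mathbb Q$--a.e.\ $c$ is as required. If $c$ is in the support of $\mathbb Q$, then $\End(c)=p(t)$ by \eqref{cont}. Also $\cH(c)\ge f(t)$ by Lemma \ref{ld}(1), that is, $\cI(c)\le S(t)$.

Apply the key lemma to $\Phi(w)=\dist(\bar w,L\cK)$. The measures $m'$ are the $m_\psi$ with $P(\psi)=P(\vf)$, so the right side is $o(L)$ by \eqref{lln}. Sum over consecutive blocks, use the convexity of $\cK$, and let $n\to\infty$ and then $L\to\infty$. This gives $c(t_2)-c(t_1)\in(t_2-t_1)\cK$ almost surely, for any $t_1<t_2$. Hence $\dot c\in\cK$ a.e., and $\cI(c)=S(t)$ by \eqref{min}.

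Finally, fix $\e>0$ and $L$. By \eqref{cut} and Lemmas \ref{delete}(2) and \ref{ratio}, there is $\delta_0=\delta_0(\e,L)>0$ such that for all large $n$, all $u\le\delta_0s_n$, and all $w$,
$$
\PP_{ts_n}\bigl[\ga(u,L)=w,\ \wid(\ga)>\e s_n\bigr]\le Ce^{\vf(w)-P(\vf)L}.
$$
Let $O_\e$ be the open set of paths with $\max\dist(c,R)>\e$. Summing over blocks and using \eqref{lln}, we obtain
$$
\int_{O_\e}\|c(\delta)/\delta-\Xi_\vf\|\,d\mathbb Q(c)\le o(L)/L\qquad(0<\delta\le\delta_0).
$$
As $L$ is arbitrary, the integral tends to zero with $\delta$. Apply Fatou's lemma, and let $\e\to0$.

\medskip
If $S(1)=0$, the path of Step 1 for $t=1$ has $\dot c=\Xi_\vf$, and we are done. So we assume $S(1)>0$, and look for a contradiction.

\medskip\noindent
{\em Step 2. If $S(t)>0$, then there is a number $B=B(t)$ such that the path of Step 1 satisfies}
\begin{equation}\label{ode}
\dot c=\nabla P\bigl(\vf+B\beta(c,\cdot)\bigr),\qquad P\bigl(\vf+B\beta(c,\cdot)\bigr)\equiv P(\vf),\qquad S(t)=2Bz(t).
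\end{equation}

\noindent{\em Proof.}
If $c$ were contained in $R$, then $z(t)=0$, so \eqref{straight} would give $x(t)=t\Xi_\vf$, and \eqref{min} would give $S(t)=0$. Hence $\beta(c(\tau),\cdot)$ is not identically zero.

The velocities of slow paths form an open subset of $L^\infty([0,t],V)$, on which $\cI$ and $\End=(x,z)$ are smooth. For a variation $y$ with $y(0)=0$, integration by parts gives
\begin{equation}\label{var}
dx=\int_0^t\dot y,\qquad dz+\tfrac12\beta(x,dx)=\int_0^t\beta(c,\dot y).
\end{equation}
Since $\beta(c(\tau),\cdot)$ is not constant, $\End$ is a submersion at $c$. By \eqref{min}, $c$ minimizes $\cI$ on a fiber of $\End$.

Write $\dot c(\tau)=\nabla P(\psi_\tau)$, so that $\nabla I(\dot c(\tau))=\psi_\tau-\vf$. The Lagrange multiplier rule gives $\psi\in V^*$ and $B\in\R$ with $\psi_\tau=\psi+B\beta(c(\tau),\cdot)$ a.e. Thus $c$ is $C^1$. By Step 1, $\dot c(0)=\Xi_\vf$, so $\psi=\vf$. Next, $\frac d{d\tau}P(\psi_\tau)=B\beta(\dot c,\dot c)=0$. Consequently
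\begin{equation}\label{energy}
I(\dot c)=(\psi_\tau-\vf)(\dot c)=B\beta(c,\dot c),
\end{equation}
and integration gives $S(t)=2Bz(t)$.

\medskip\noindent
{\em Step 3. $B(t)$ is locally constant on the open set $\{S>0\}$.}

\medskip\noindent{\em Proof.}
On this set $z\ne0$, and $B=S/2z$ is locally Lipschitz. Fix $t$, and let $c$ be as above. Since $\End$ is a submersion at $c$, there is a smooth family of slow paths through $c$ which is parametrized by the endpoint $p'$, for $p'$ near $p(t)$. Reparametrize these paths linearly by $[0,t']$, and let $\Theta(p',t')$ be the resulting value of $\cI$. By \eqref{var} and \eqref{energy}, at $(p(t),t)$ we have
$$
d_{p'}\Theta=B\bigl(dz+\tfrac12\beta(x,dx)\bigr),\qquad\partial_{t'}\Theta=\frac1t\int_0^t\bigl[I(\dot c)-(\psi_\tau-\vf)(\dot c)\bigr]d\tau=0.
$$
By \eqref{min}, $S(t')\le\Theta(p(t'),t')$ for $t'$ near $t$, with equality at $t'=t$. So for almost every $t$ in our set,
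$$
\dot S=B\bigl(\dot z+\tfrac12\beta(x,\dot x)\bigr)=2B\dot z=S\dot z/z.
$$
This says that $S/z$ has derivative zero.

\medskip\noindent
{\em Step 4. The contradiction.}

\medskip\noindent
Let $B=B(1)\ne0$, and let $c:[0,\infty)\to V$ be the solution of the differential equation in \eqref{ode} with $c(0)=0$. As long as $S$ stays positive on $[1,t]$, Step 3 shows that the path of Step 1 is $c|_{[0,t]}$. Then $S(t)=\int_0^tI(\dot c)\ge S(1)$. So $S$ stays positive forever, and $p(t)=\End(c|_{[0,t]})$ for all $t\ge1$.

Since $P$ is proper and $B\ne0$, \eqref{ode} shows that $\beta(c(\tau),\cdot)$ is bounded. Thus $\dist(x(t),R)$ is bounded, and $z(t)/t^2\to0$. Also $x(t)/t\in\cK$. So for some $t_j\to\infty$ we have $p(t_j)/t_j\to(v,0)$, with $v\in R\cap\cK$. Apply \eqref{straight} to $s_j'=t_js_{n_j}$, where $n_j$ grows fast enough. We get $\Xi_\vf=v\in R$. But then $\tau\mapsto\tau\Xi_\vf$ solves the differential equation, so it equals $c$, and $S(1)=0$.\hfill$\Box$

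\section{Proof that the Assumptions Cannot be Removed}
We prove Theorems \ref{vol}(2) and \ref{engel} by the same scheme. If all the vectors in question were generic, Lemma \ref{ratio} would hold uniformly, and we show that this is impossible.

Fix $\kappa<1$ and elements $\ell_s\in G$ $(s\ge0)$ with $\ell_0=1$ and $|\ell_s^{-1}\ell_t|\le\kappa|t-s|+C$. Say that $\om$ \emph{follows} $\ell$ if $|\ell_s^{-1}\xi_s(\om)|=o(s)$.

\begin{lem}\label{interp}
Suppose $s_{n+1}\ge2s_n>0$ and $|\ell_{s_n}^{-1}\eta_n|=o(s_n)$. Then some $\om$ follows $\ell$ and satisfies $|\eta_n^{-1}\xi_{s_n}(\om)|\le C$ for all large $n$.
\end{lem}
\begin{proof}
We claim that there is $C_1\ge1$ with the following property. If $(t_0,\theta_0)=(0,1)$, $\theta_j\in G$, and $t_{j+1}-t_j\ge|\theta_j^{-1}\theta_{j+1}|+C_1$, then some $\om$ satisfies $|\theta_j^{-1}\xi_{t_j}(\om)|\le C$ for all $j$.

Work in the upper half plane with $o=i$. Starting from $\ga_0=1$, we construct $\ga_j$ with $\rho(\ga_j)=\theta_j$, $\ga_jo=x_j+iy_j$ and $|t_j+\ln y_j|\le C_1$. Given $\ga_j$, Lemma \ref{glue}(2) provides a lift $w$ of $\theta_j^{-1}\theta_{j+1}$ with $|w|=t_{j+1}+\ln y_j+O(1)$. Apply Lemma \ref{steer} to $wo$ and to the image under $\ga_j^{-1}$ of the upward vector at $\ga_jo$. We get $\ga_{j+1}\in\ga_j\mathfrak Bw$ with $|x_{j+1}-x_j|\le y_j$ and $\ln(y_j/y_{j+1})=|w|+O(1)$. Thus $|t_{j+1}+\ln y_{j+1}|$ is bounded independently of $C_1$, and we take $C_1$ larger than this bound. The $x_j$ converge to some $x$, and $|x-x_j|\le Cy_j$. The downward vector at $x+i$ proves the claim.

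Now take $L$ large, and let $u_n:=L+|\ell_{s_n}^{-1}\eta_n|/(1-\kappa)=o(s_n)$. Discard finitely many $n$. Apply the claim to the pairs $(s_n,\eta_n)$, together with those pairs $(jL,\ell_{jL})$ for which $jL$ is in no interval $(s_n-u_n,s_n+u_n)$. The gaps between consecutive times are sublinear, so the resulting vector follows $\ell$.
\end{proof}

\begin{lem}\label{unif}
Suppose every vector which follows $\ell$ is generic for the same ergodic measure $m$, and $m(aK)=e^{\vf(a)}$ for all $a\in G$. Then there is $C$ such that for each $L$ there is $\e_L>0$ with
$$
0<C^{-1}N(\eta,s)\le e^{\vf(a)}N(a\eta,s)\le CN(\eta,s)
$$
whenever $|a|\le L$, $s\ge1/\e_L$ and $|\ell_s^{-1}\eta|\le\e_Ls$.
\end{lem}
\begin{proof}
Suppose a given $C$ fails. Then for some $a$ the inequalities fail along a sequence $(\eta_n,s_n)$ as in Lemma \ref{interp}. Apply Lemma \ref{ratio} and \eqref{tri} to the vector provided by that lemma. They show that the inequalities hold for large $n$, with a constant which depends only on $m$ and on the cover. So any $C$ larger than this constant works.
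\end{proof}

\subsection*{Proof of Theorem \ref{vol}(2)}
Suppose $M$ is Liouville, and all sublinear vectors are generic for the volume. We show that positive harmonic functions are constant. This is automatic if $M$ is recurrent, so assume that $M$ has a Green function. The Green function of $\HH$ decays like $e^{-r}$, so for $\eta\ne1$ the value of the Green function of $M$ at $(o,\eta o)$ is comparable to
$$
Q(\eta):=\sum_{\rho(\ga)=\eta}e^{-|\ga|}=\int_0^\infty N(\eta,s)e^{-s}ds.
$$
We use Lemma \ref{unif} with $\ell\equiv1$ and $\vf=0$.

\medskip\noindent
{\em Step 1. $Q(\eta)\ge e^{-o(|\eta|)}$ as $\eta\to\infty$.}

\medskip\noindent{\em Proof.}
Fix $L\ge4D$, and write $\eta$ as a product of $k\le3|\eta|/L$ elements of length at most $L$. All partial products have length at most $3|\eta|$. Put $s=3|\eta|/\e_L$. Lemmas \ref{unif} and \ref{liou} give
$$
Q(\eta)\ge e^{-s}N(\eta,s)\ge C^{-k}e^{-s}N(1,s)\ge C^{-3|\eta|/L}e^{-o(|\eta|)}.
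$$
Here $L$ is arbitrary, and $C$ does not depend on it.

\medskip\noindent
{\em Step 2. For each $A$, $\int_0^{A|\eta|}N(\eta,s)e^{-s}ds$ is exponentially small in $|\eta|$.}

\medskip\noindent{\em Proof.}
Fix $\e>0$ and $L\ge2D$. Call $w$ \emph{fast} if $|w|\le L+2D$ and $|\rho(w)|>\e L/2$. By Lemma \ref{liou} there are $b_Le^L$ fast elements, where $b_L\to0$. If $|\ga|\le nL$ and $|\rho(\ga)|\ge\e nL$, then at least $\e n/4$ of the $n$ blocks $\ga(jL,L)$ are fast. For $L$ large, the number of such $\ga$ is therefore at most
$$
2^n(Ce^L)^nb_L^{\e n/4}\le e^{nL-n}.
$$
Taking $\e=1/(2A)$, we see that $N(\eta,s)e^{-s}\le e^{L-s/L}$ for $L\le s\le A|\eta|$. Since $N(\eta,s)=0$ for $s<|\eta|$, the step follows.

\medskip
Fix $a\in G$. By Lemma \ref{unif}, there is $A$ such that $N(a\eta,s)\le CN(\eta,s)$ whenever $|\eta|\ge1$ and $s\ge A|\eta|$. By the two steps, the smaller values of $s$ contribute $o(Q(\eta))$ to $Q(a\eta)$. Hence
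$$
\limsup_{\eta\to\infty}Q(a\eta)/Q(\eta)\le C,
$$
with $C$ independent of $a$. By Harnack's inequality, the Martin kernel of every point of the Martin boundary of $M$ is then a bounded harmonic function. It is constant because $M$ is Liouville. Every positive harmonic function is an integral of these kernels, so it is constant too.\hfill$\Box$

\subsection*{Proof of Theorem \ref{engel}}
Let $\cG$ be the Engel group, realized as $\R^4$ with the product
$$
(x,y,z_1,z_2)(x',y',z_1',z_2')=(x+x',\,y+y',\,z_1+z_1'+yx',\,z_2+z_2'+2yz_1'+y^2x').
$$
Here $V=\R^2$, and the last coordinate of $\End(c)$, for $c=(x,y)$, is $\int y^2\dot x$. Let $G$ be the lattice generated by $(1,0,0,0)$ and $(0,1,0,0)$. It is torsion free and nilpotent, and $[G,G]\cong\Z^2$. It is a quotient of $\Ga_0$, because $\Ga_0$ maps onto the free group of rank two.

Choose $v>0$ and $\vf$ with $\Xi_\vf=(v,0)\in\inte\fC$, and put $\ell_s:=(\lfloor vs\rfloor,0,0,0)$. By \eqref{slack} this is an allowed choice of $\ell$. By \eqref{cont}, $\om$ follows $\ell$ iff $\Xi(\om)=\Xi_\vf$. Assume, for a contradiction, that each such vector is generic for some ergodic measure.

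\medskip\noindent
{\em Step 1. This measure is always $m_\vf$.}

\medskip\noindent{\em Proof.}
By the ratio ergodic theorem, some $\om_0$ follows $\ell$ and is generic for $m_\vf$. Suppose $\om_1$ follows $\ell$ and is generic for $m_\psi$. Apply Lemma \ref{interp} with $s_n=2^n$, taking $\eta_n=\xi_{s_n}(\om_0)$ for even $n$ and $\eta_n=\xi_{s_n}(\om_1)$ for odd $n$. The resulting vector is generic for some $m_{\psi'}$. By Lemma \ref{ratio} and \eqref{tri}, the homomorphisms $\psi'-\vf$ and $\psi'-\psi$ are bounded. So $\psi=\vf$.

\medskip
For $\e>0$, choose central elements $\zeta_s\in G$ with $\zeta_s/s\to(0,0,0,-\e^3)$. Then $\vf(\zeta_s)=0$, and $|\zeta_s|\le C\e s$ for large $s$.

\medskip\noindent
{\em Step 2. For each $L\ge4D$ and all small enough $\e$,}
$$
\liminf_{s\to\infty}\tfrac1s\ln N(\zeta_s\ell_s,s)\ge H(\Xi_\vf)-C\e/L.
$$

\noindent{\em Proof.}
Write $\zeta_s=a_k\cdots a_1$ with $|a_j|\le L$ and $k\le C\e s/L$. The partial products $b=a_j\cdots a_1$ have length at most $C\e s$. Since $\ell_s/s$ is bounded, and conjugation in $\cG$ is continuous, we have $|\ell_s^{-1}b\ell_s|\le\e_Ls$ if $\e$ is small and $s$ is large. Lemma \ref{unif} now gives $N(\zeta_s\ell_s,s)\ge C^{-k}N(\ell_s,s)$. Use Lemma \ref{ld}(2).

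\medskip\noindent
{\em Step 3. For every $\e>0$,}
$$
\limsup_{s\to\infty}\tfrac1s\ln N(\zeta_s\ell_s,s)\le H(\Xi_\vf)-\e/C.
$$

\noindent{\em Proof.}
By \eqref{cont}, Lemma \ref{ld}(1) and compactness, the left side is at most the supremum of $\cH(c)$ over the paths $c=(x,y)$ on $[0,1]$ with $\dot c\in\fC$, $c(1)=\Xi_\vf$ and $\int y^2\dot x=-\e^3$. Fix such a path, and put $\mathcal E:=\int\|\dot c-\Xi_\vf\|^2$. The function $H$ is concave, with negative definite Hessian at $\Xi_\vf$. So on the compact set $\fC$,
$$
H(u)\le H(\Xi_\vf)-\vf(u-\Xi_\vf)-\|u-\Xi_\vf\|^2/C.
$$
Hence $\cH(c)\le H(\Xi_\vf)-\mathcal E/C$.

The set where $\dot x<v/2$ has measure at most $4\mathcal E/v^2$, and $\dot x$ is bounded. Also $\max y^2\le2\|y\|_2\|\dot y\|_2\le2\|y\|_2\mathcal E^{1/2}$. Therefore
$$
-\e^3=\int y^2\dot x\ge\frac v2\|y\|_2^2-C\|y\|_2\,\mathcal E^{3/2}\ge-C\mathcal E^3.
$$
So $\mathcal E\ge\e/C$, which proves the step.

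\medskip
The constants in Steps 2 and 3 depend neither on $L$ nor on $\e$. For $L$ large, the two steps contradict each other.\hfill$\Box$

\subsection*{Proof of Corollary \ref{question}}
Suppose $G$ has polynomial growth. By Gromov's theorem \cite{Gr}, we may replace $M_0$ by a finite cover and assume that $G$ is nilpotent. The minimal positive eigenfunctions are then the multiples of the functions $F_\vf:=F_{m_\vf}$, which satisfy $F_\vf\circ a=e^{\vf(a)}F_\vf$. So \eqref{crit} means that $\Xi(\om)=0$. Since $P(\vf)>1$ for $\vf\ne0$, the only minimal positive harmonic functions are the constants, and Theorem \ref{vol}(1) applies.

Sublinear vectors clearly have $\Xi(\om)=0$. Conversely, suppose $\Xi(\om)=0$. The asymptotic cone of $G$ is a Carnot group with first layer $V$ \cite{Pa}. Any rescaled limit of $s\mapsto\xi_s$ is a Lipschitz curve in this group with constant projection to $V$, so it is constant. Thus $\om$ is sublinear.

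If $G$ has exponential growth, then $M$ carries a non-constant positive harmonic function, by a theorem of Polymerakis \cite{Po}. If $M$ is also Liouville, Theorem \ref{vol}(2) provides a sublinear vector which is not generic for the volume. This vector satisfies \eqref{crit}, because the logarithm of a positive eigenfunction is Lipschitz, by Harnack's inequality.\hfill$\Box$

\section{Two Questions}
Among Liouville regular covers of compact surfaces, our results leave the validity of the criterion \eqref{crit} open in one case: $G$ has intermediate growth, and all positive harmonic functions on $M$ are constant. Theorem \ref{vol} still identifies the generic vectors there, so what remains is a question on eigenfunctions alone.

\subsection*{Question 1:} {\em On such a cover, if one exists, does \eqref{crit} imply that $\om$ is sublinear?}

\medskip
The groups in Theorem \ref{heis} have step at most two, and the group in Theorem \ref{engel} has step three. We used the assumption that $[G,G]$ is cyclic in Lemma \ref{central}, and again in the proof that the multiplier $B(t)$ is constant.

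\subsection*{Question 2:} {\em Does Theorem \ref{heis} hold for all nilpotent groups of step two?}

\end{document}
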